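\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,dsfont}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\ind}{\mathds{1}}
\newcommand{\ud}{\,{\rm d}}
\newcommand{\od}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\begin{document}

\title[Jump processes without symmetry or duality]{Jump processes without symmetry or duality: heat kernel, Martin kernel and Yaglom limit}
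\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 60J35, 60J76; secondary: 60J50, 35K08.}
\keywords{non-symmetric jump process, heat kernel estimates, non-divergence form, invariant measure, Martin kernel, Yaglom limit}

\begin{abstract}
We consider a strong Markov process on a doubling metric measure space. No symmetry, dual process, transition density or regularity of coefficients is assumed. First, we prove that the Varopoulos-type factorisation of the killed transition function holds in all $\kappa$-fat sets if and only if the jump intensity and the mean exit times from balls are of $\alpha$-stable order. Next, for sets which are fat at all scales, we construct the Martin kernel and the invariant measure, and we obtain sharp two-sided and H\"older estimates of the heat kernel with respect to this measure. This gives a characterisation of stable-like heat kernel bounds for non-symmetric processes, and the Yaglom limit in cones for self-similar ones. The results cover non-local operators in non-divergence form with measurable kernels, whose transition probabilities may be singular.
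\end{abstract}

\maketitle

\section{Introduction}
The purpose of this paper is to show that the sharp heat kernel theory of stable processes, including its boundary part, depends only on the size of the jump intensity and of the exit times. Let $S$ be a metric space in which closed balls are compact. We write $|x-y|$ for the distance and $B(x,r)$ for open balls. Let $m$ be a Radon measure on $S$ with full support and put $V(x,r)=m(B(x,r))$. We assume throughout that for some $\theta\in(0,1]$ and $0<d_1\leq d_2$,
\begin{equation}\label{eq:V}
\theta (R/r)^{d_1}\leq \frac{V(x,R)}{V(x,r)}\leq\theta^{-1}(R/r)^{d_2},\quad x\in S,\ 0<r\leq R.
\end{equation}
Given $\alpha>0$, we let
\[
j(x,y)=\frac{1}{V(x,|x-y|)\,|x-y|^{\alpha}},\qquad
q_t(x,y)=\frac{t}{V(x,t^{1/\alpha}+|x-y|)\,(t^{1/\alpha}+|x-y|)^{\alpha}}.
\]
For $S=\Rd$ with the Lebesgue measure and $\alpha<2$, these are comparable to the jump kernel and the heat kernel of the fractional Laplacian.

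Let $\bfX=(X_t,\P_x)_{x\in S}$ be a conservative strong Markov process on $S$ with c\`adl\`ag paths. For an open set $D$ we put $\tau_D=\inf\{t\geq0\colon X_t\notin D\}$ and
\[
P_t^D(x,A)=\P_x(X_t\in A,\ \tau_D>t),\qquad Q_t^D(A)=\int_D P_t^D(z,A)\,m(\od z).
\]
The superscript is dropped when $D=S$. We consider two conditions, in which $\theta$ may be decreased if necessary.
\begin{enumerate}[leftmargin=1.5cm,labelsep=0.6cm,topsep=0.2cm]
\item[{\bf J}] The jump kernel of $\bfX$ is comparable to $j(x,y)\,m(\od y)$. That is, for all $x\in S$, stopping times $\sigma$ and functions $F(s,z,y)\geq0$ vanishing for $z=y$,
\[
\E_x\sum_{0<s\leq\sigma}F(s,X_{s-},X_s)\approx\E_x\int_0^\sigma\!\!\int_S F(s,X_s,y)\,j(X_s,y)\,m(\od y)\ud s,
\]
with comparability constants $\theta$ and $\theta^{-1}$.
\item[{\bf E}] $\E_x\tau_{B(x,r)}\geq\theta r^\alpha$ for all $x\in S$ and $r>0$.
\end{enumerate}
A non-empty open set $D$ is called $(\kappa,r)$-fat, where $\kappa\in(0,1]$, if $D\cap B(x,r)$ contains a ball of radius $\kappa r$ for every $x\in D$. Here is our first result.

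\begin{theorem}\label{thm:fact}
The following statements are equivalent.
\begin{enumerate}[label={\rm(\roman*)}]
\item $\bfX$ satisfies {\bf J} and {\bf E}.
\item $P_t(x,\od y)\approx q_t(x,y)\,Q_t(\od y)$ for $t>0$ and $x\in S$.
\item For every $\kappa\in(0,1]$, all $t>0$, all $(\kappa,t^{1/\alpha})$-fat sets $D$ and $x\in D$,
\begin{equation}\label{eq:fact}
P_t^D(x,\od y)\approx \P_x(\tau_D>t)\,q_t(x,y)\,Q_t^D(\od y).
\end{equation}
\end{enumerate}
Under {\rm(i)}, the constants in \eqref{eq:fact} depend only on $\alpha,d_1,d_2,\theta$ and $\kappa$.
\end{theorem}

We prove Theorem \ref{thm:fact} at the end of Section \ref{sec:fact}. If $\bfX$ has a dual process with respect to $m$, then $Q_t^D(\od y)=\widehat\P_y(\tau_D>t)\,m(\od y)$. So \eqref{eq:fact} contains the factorisation obtained by Le\.zaj \cite[Theorem 1.1]{L} for non-symmetric stable L\'evy processes. It also applies to every strong Markov process generated by
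\begin{equation}\label{eq:L}
Lu(x)=\int_\Rd\big(u(x+z)-u(x)-\chi(z)\,z\cdot\nabla u(x)\big)\frac{k(x,z)}{|z|^{d+\alpha}}\ud z,
\end{equation}
where $k$ is merely measurable and lies between two positive constants; see Example \ref{ex:L} for $\chi$ and for the case $\alpha=1$. In this class $P_t(x,\cdot)$ may be singular for all $t$ and $x$ (Example \ref{ex:sing}), which is why \eqref{eq:fact} is stated for measures.

Our second result identifies the outer factors in \eqref{eq:fact}. It also shows that a regular heat kernel always exists once the reference measure is chosen correctly.

\begin{theorem}\label{thm:martin}
Assume {\bf J} and {\bf E}, and let $D$ be $(\kappa,r)$-fat for all $r>0$. Up to constant factors, there is exactly one function $M_D\colon D\to(0,\infty)$ and exactly one non-zero measure $W_D$ on $D$, finite on bounded sets, such that $P_t^DM_D=M_D$ and $W_DP_t^D=W_D$ for all $t>0$. We have
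\[
P_t^D(x,\od y)=M_D(x)\,\rho_t(x,y)\,W_D(\od y),
\]
where, for all $t>0$ and $x,y\in D$,
\begin{equation}\label{eq:rho}
\rho_t(x,y)\approx\frac{1}{\sup_{D\cap B(x,t^{1/\alpha})}M_D}\;q_t(x,y)\;\frac{V(y,t^{1/\alpha})}{W_D(B(y,t^{1/\alpha}))}.
\end{equation}
Moreover, there is $\delta>0$ such that for $x,x',y,y'\in D$ with $|x-x'|+|y-y'|<t^{1/\alpha}$,
\begin{equation}\label{eq:holder}
\bigg|\log\frac{\rho_t(x,y)}{\rho_t(x',y')}\bigg|\leq C\bigg(\frac{|x-x'|+|y-y'|}{t^{1/\alpha}}\bigg)^{\delta}.
\end{equation}
The constants and $\delta$ depend only on $\alpha,d_1,d_2,\theta$ and $\kappa$.
\end{theorem}

For fixed $t$, \eqref{eq:holder} is a parabolic boundary Harnack principle in both variables. For $t\to\infty$ it is a strong ratio limit theorem with a polynomial rate. The case $D=S$ tells us exactly which Markov processes have stable-like heat kernels.

\begin{corollary}\label{cor:HK}
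The estimate $P_t(x,\od y)\approx q_t(x,y)\,m(\od y)$ holds for all $t>0$ and $x\in S$ if and only if $\bfX$ satisfies {\bf J} and {\bf E} and has an invariant measure comparable to $m$.
\end{corollary}

Finally, let $S=\Rd$ with the Lebesgue measure. We call $\bfX$ self-similar if for all $r>0$ and $x$, the law of $(rX_{r^{-\alpha}t})_{t\geq0}$ under $\P_x$ is $\P_{rx}$. A $\kappa$-fat cone is a $(\kappa,1)$-fat set $\Gamma$ such that $r\Gamma=\Gamma$ for all $r>0$.

\begin{theorem}\label{thm:Y}
Let $\bfX$ be self-similar and satisfy {\bf J} and {\bf E}, and let $\Gamma$ be a $\kappa$-fat cone. Then $M_\Gamma$ is homogeneous of some order $\beta\in[0,\alpha)$. There are $C_1>0$ and a probability measure $\mu$ on $\Gamma$ such that for all $A\subseteq\Gamma$ and $x\in\Gamma$ with $|x|<t^{1/\alpha}$,
\begin{equation}\label{eq:Y}
\P_x\big(t^{-1/\alpha}X_t\in A,\ \tau_\Gamma>t\big)=C_1M_\Gamma(x)\,t^{-\beta/\alpha}\,\mu(A)\,e^{O((|x|t^{-1/\alpha})^\delta)}.
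\end{equation}
If $\gamma$ is a probability measure on $\Gamma$ with $\int|x|^\beta\gamma(\od x)<\infty$, then $\P_\gamma(t^{-1/\alpha}X_t\in\cdot\,|\,\tau_\Gamma>t)$ tends to $\mu$ in total variation as $t\to\infty$.
\end{theorem}

These three results are proved in Section \ref{sec:large}.

We now place them among earlier work. Factorisations of Dirichlet heat kernels originate with Varopoulos \cite{V}. For the fractional Laplacian in $\kappa$-fat sets the result is due to Bogdan, Grzywny and Ryznar \cite{BGR}, and our starting point is its non-symmetric version \cite{L}. The most general versions known to us are those of Cho, Kim, Song and Vondra\v cek \cite{CKSV} and Cho and Song \cite{CS}. They allow non-symmetric processes on metric spaces, and also critical killing, which we do not treat. However, they assume that the free process has a density comparable to $q_t$, and they work with the dual process.

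That assumption is well understood in the symmetric case, where it is equivalent to bounds on the jump kernel and on the mean exit times; see Chen, Kumagai and Wang \cite{CKW}, Grigor'yan, Hu and Hu \cite{GHH}, and the recent paper of Murugan \cite{M}. The proofs rest on Dirichlet forms. Corollary \ref{cor:HK} extends this equivalence to arbitrary Markov processes. For the operators \eqref{eq:L}, heat kernel bounds have been obtained by the parametrix method, which requires regularity of $k$ in $x$; see Chen and Zhang \cite{CZ} and Grzywny and Szczypkowski \cite{GS}. For measurable $k$ one has Harnack inequalities (Bass and Levin \cite{BL}, Chang-Lara and D\'avila \cite{CD}) and the elliptic boundary Harnack principle (Ros-Oton and Serra \cite{RS}). To our knowledge, two-sided heat kernel estimates were not available in this class, even for $D=\Rd$. In that case \eqref{eq:rho} is the non-local counterpart of the bounds of Escauriaza \cite{E} for second order operators in non-divergence form. Jiang and Xu \cite{JX} recently disproved the integral Aleksandrov--Bakelman--Pucci estimate for \eqref{eq:L}, and Example \ref{ex:sing} reflects the same phenomenon.

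The Yaglom limit in cones was found for the isotropic stable process by Bogdan, Palmowski and Wang \cite{BPW}. It was extended to unimodal L\'evy processes in \cite{ABGLW}, to fat cones in \cite{BKLP}, and to non-symmetric stable processes in \cite{L}. The last paper suggests that the result should persist for other self-similar processes, provided that heat kernel estimates and an invariant function are available. Theorems \ref{thm:fact} and \ref{thm:martin} supply both. Theorem \ref{thm:Y} also gives a rate, and it lowers the moment required of $\gamma$ in \cite{L} from $\alpha$ to $\beta$.

As for the method, the earlier proofs estimate the kernel in $x$ and repeat the argument in $y$ for the dual process. We never work in the variable $y$. Instead, we fix $f\geq0$ supported in a ball of radius $t^{1/\alpha}$ and show that the function $P_t^Df$ is determined, up to constants, by a single number: a weighted space-time integral of $P_s^Df$. Several ingredients have precedents. Lemma \ref{lem:box} is a variant of estimates in \cite{CC,CS}, which go back to the box method of Bass and Burdzy \cite{BB}. Lemma \ref{lem:surv} follows \cite{BGR}. Lemma \ref{lem:sup} is an $L^1$--$L^\infty$ estimate in the spirit of \cite{BKK,CD,KW}; for divergence form equations, Liao and Weidner \cite{LW} showed that global solutions obey Harnack inequalities without a time lag. Lemma \ref{lem:osc} uses the classical oscillation argument of Hopf \cite{H}, applied at dyadic times.

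The paper has the following structure. Section \ref{sec:prelim} collects estimates of exit times. Section \ref{sec:fact} contains the factorisation and its converse. In Section \ref{sec:large} we construct $M_D$ and $W_D$, discuss examples and derive the Yaglom limit.

\subsection*{Notation}
Unless indicated otherwise, positive constants $c,C$ depend only on $\alpha,d_1,d_2,\theta,\kappa$, and they may change between occurrences. For non-negative functions or measures, $f\approx g$ means $cg\leq f\leq Cg$, and $f=e^{O(\eta)}g$ means $e^{-C\eta}g\leq f\leq e^{C\eta}g$. We write $\nu(f)=\int f\ud\nu$. Sets and functions are Borel, filtrations are completed in the usual way, and functions on $D$ are extended by zero.

\section{Preliminaries}\label{sec:prelim}
By \eqref{eq:V}, $V(x,r)\approx V(y,r)$ if $|x-y|\leq r$. Hence for every $A\geq1$, with constants depending also on $A$,
\begin{equation}\label{eq:q}
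q_t(x,y)\approx q_t(y,x)\approx q_s(x',y')\quad\text{if } t/A\leq s\leq At,\ \ |x-x'|+|y-y'|\leq At^{1/\alpha}.
\end{equation}
Also $q_t\leq tj$, and $q_t(x,y)\approx tj(x,y)$ if $|x-y|\geq t^{1/\alpha}/A$. We use these facts without further comment. Summation over annuli gives
\begin{equation}\label{eq:int}
\int_{B(x,r)^c}j(x,y)\,m(\od y)\approx r^{-\alpha},\qquad\int_S q_t(x,y)\,m(\od y)\approx1.
\end{equation}
One of $|x-z|$ and $|z-y|$ is at least $|x-y|/2$, so $q_t(x,z)\wedge q_t(z,y)\leq Cq_t(x,y)$. Therefore
\begin{equation}\label{eq:conv}
\int_S q_t(x,z)q_t(z,y)\,m(\od z)\leq Cq_t(x,y).
\end{equation}
By the lower bound in \eqref{eq:V}, we can fix $\eps_0\in(0,1/4)$ such that
\begin{equation}\label{eq:small}
m\big(B(a,r)\setminus B(x,2\eps_0r)\big)\geq V(a,r)/2,\quad a,x\in S,\ r>0.
\end{equation}
Conditions \eqref{eq:V}, {\bf J} and {\bf E} are unchanged if we divide the distance by $t^{1/\alpha}$ and replace $X_s$ by $X_{ts}$, or if we multiply $m$ by a constant. We refer to these operations as \emph{scaling}.

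\begin{remark}
The power $r^\alpha$ may be replaced by any continuous increasing function $\phi$ such that $c(R/r)^{\alpha_1}\leq\phi(R)/\phi(r)\leq C(R/r)^{\alpha_2}$ for $r\leq R$, where $\alpha_1>0$. Indeed, $\phi(|x-y|)$ is a quasi-metric, so it is comparable to a power of a metric \cite[Proposition 14.5]{Hei}. Passing to this metric preserves \eqref{eq:V} and fatness, with new constants.
\end{remark}

\subsection{Exit times}
In the rest of this section we assume {\bf J} and {\bf E}. Let $U$ be open, $x\in U$, $g\geq0$, and let $A$ be at a positive distance from $U$. Taking $\sigma=\tau_U$ and $F(s,z,y)=\ind_{\overline U}(z)\ind_A(y)g(s,y)$ in {\bf J}, we get the Ikeda--Watanabe estimate
\begin{equation}\label{eq:IW}
\E_x\big[g(\tau_U,X_{\tau_U});\,\tau_U<\infty,\ X_{\tau_U}\in A\big]\approx\E_x\int_0^{\tau_U}\!\!\int_Ag(s,y)\,j(X_s,y)\,m(\od y)\ud s.
\end{equation}

\begin{lemma}\label{lem:exit}
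Let $a,x\in S$ and $r>0$.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $U\subseteq B(x,r)$ is open, $z\in U$ and $s>0$, then $\E_z\tau_U\leq Cr^\alpha$ and $\E_z\tau_U\leq(1+Cr^\alpha/s)\,\E_z[\tau_U\wedge s]$.
\item There is a constant $\eps_1\in(0,1)$ such that $\P_x(\tau_{B(x,r)}>\eps_1r^\alpha)\geq\eps_1$.
\item For every $T>0$ there is $c(T)>0$ such that $\P_x(\tau_{B(a,r)}>Tr^\alpha)\geq c(T)$ if $x\in B(a,r/2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:IW} with $A=B(x,2r)^c$ and \eqref{eq:int}, we have $1\geq cr^{-\alpha}\E_z\tau_U$. The Markov property now gives
\begin{equation}\label{eq:over}
\E_z(\tau_U-s)_+\leq Cr^\alpha\,\P_z(\tau_U>s).
\end{equation}
Since $s\P_z(\tau_U>s)\leq\E_z[\tau_U\wedge s]$, part (a) follows. Part (b) follows from {\bf E} and \eqref{eq:over} with $s=\theta r^\alpha/2$.

For (c), let $U=B(x,\eps_0r/2)$, $A=B(a,r/2)\setminus B(x,\eps_0r)$ and $s=\frac\theta2(\eps_0r/2)^\alpha$. By \eqref{eq:IW}, \eqref{eq:small} and {\bf E},
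\[
\P_x(\tau_U>s,\ X_{\tau_U}\in A)\geq cr^{-\alpha}\,\E_x(\tau_U-s)_+\geq c.
\]
On this event the process stays in $B(a,r)$ for a time longer than $s$ and ends in $B(a,r/2)$. We repeat this step $\lceil Tr^\alpha/s\rceil$ times, using the strong Markov property.
\end{proof}

\begin{lemma}\label{lem:box}
Let $D$ be open, $x\in D$ and $U=D\cap B(x,r)$. Then $\P_x(X_{\tau_U}\in D)\leq Cr^{-\alpha}\,\E_x\tau_U$.
\end{lemma}
\begin{proof}
By scaling, let $r=1$. For a constant $K$ to be chosen, put $v(z)=\P_z(X_{\tau_U}\in D)-K\E_z\tau_U$. Then $v\leq1$, and $v=0$ on $D^c$. For $k\geq0$ let
\[
r_k=\tfrac12+\tfrac1{2(k+1)},\qquad \eta_k=\tfrac12(r_k-r_{k+1}),\qquad B_k=B(x,r_k),
\]
and let $\lambda=1-\eps_1$. We show by induction that $v\leq\lambda^k$ on $B_k$. This gives $v(x)\leq0$, which is the assertion.

The case $k=0$ is clear. If the claim holds up to $k$, then
\[
v\leq\lambda^k\ind_D+\sum_{i=0}^k\lambda^{i-1}\ind_{B_i^c}.
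\]
Let $z\in D\cap B_{k+1}$ and $\sigma=\tau_{D\cap B(z,\eta_k)}$. By the strong Markov property, $v(z)=\E_zv(X_\sigma)-K\E_z\sigma$. For $i\leq k$ the distance between $B(z,\eta_k)$ and $B_i^c$ is at least $\eta_i$, so \eqref{eq:IW} and \eqref{eq:int} give $\P_z(X_\sigma\notin B_i)\leq C\eta_i^{-\alpha}\E_z\sigma$. On $\{X_\sigma\in D\}$ we have $\sigma=\tau_{B(z,\eta_k)}$. Thus, by Lemma \ref{lem:exit}(b),
\[
\P_z(X_\sigma\in D)\leq\P_z\big(\tau_{B(z,\eta_k)}\leq\eps_1\eta_k^\alpha\big)+\P_z\big(\sigma>\eps_1\eta_k^\alpha\big)\leq\lambda+C\eta_k^{-\alpha}\E_z\sigma.
\]
Altogether,
\[
v(z)\leq\lambda^{k+1}+\Big(C\sum_{i\geq0}\lambda^i\eta_i^{-\alpha}-K\Big)\E_z\sigma.
\]
The series converges because $\eta_i\approx(i+1)^{-2}$. We choose $K$ so that the bracket vanishes.
\end{proof}

\section{Factorisation of the killed transition function}\label{sec:fact}
Up to and including Proposition \ref{prop:fact}, we assume {\bf J} and {\bf E}. In the next four lemmas $D$ is a $(\kappa,1)$-fat set. We put
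\[
r_0=\eps_0\kappa/4,\qquad\eps=\eps_0r_0/2,\qquad U_x=D\cap B(x,\eps).
\]

\begin{lemma}\label{lem:surv}
For $x\in D$ and $s\in[1/2,1]$ we have $\P_x(\tau_D>s)\approx\E_x\tau_{U_x}$.
\end{lemma}
\begin{proof}
Write $U=U_x$. By Markov's inequality and Lemma \ref{lem:box},
\begin{equation}\label{eq:survup}
\P_x(\tau_D>s)\leq\P_x(\tau_U>1/2)+\P_x(X_{\tau_U}\in D)\leq C\,\E_x\tau_U.
\end{equation}
For the lower bound, take $B(a,\kappa)\subseteq D\cap B(x,1)$ and $A=B(a,\kappa/2)\setminus B(x,2\eps)$. By \eqref{eq:small} and \eqref{eq:IW}, $\P_x(X_{\tau_U}\in A)\geq c\,\E_x\tau_U$. By Lemma \ref{lem:exit}(c), from any point of $A$ the process stays in $B(a,\kappa)$ for one unit of time with probability at least $c$.
\end{proof}

We now fix $o\in D$ and a bounded function $f\geq0$ vanishing outside $D\cap B(o,1)$. By scaling the measure we may assume that $V(o,1)=1$. Let $u(s,x)=P_s^Df(x)$ for $s\geq0$ and $x\in D$, and let $u(s,x)=0$ if $s<0$ or $x\notin D$. We define
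\[
\psi(x)=q_1(x,o),\qquad G(s)=\int_0^s\!\!\int_S u(v,y)\psi(y)\,m(\od y)\ud v.
\]
Note that $\psi$ is bounded and that $\psi\approx1$ on $B(o,2)$. We will compare $u(1,\cdot)$ from both sides with a multiple of the number $G(1/2)$.

\begin{lemma}\label{lem:sup}
Let $s\in[0,1]$ and $x\in S$. If $s\geq1/4$ or $|x-o|\geq2$, then
\[
u(s,x)\leq C\int_0^s\!\!\int_S u(v,y)\,q_1(x,y)\,m(\od y)\ud v.
\]
\end{lemma}
\begin{proof}
Denote the double integral by $T$. For $0\leq a\leq1/8$ let
\[
Z(a)=\{(v,z)\colon s-a\leq v\leq s,\ |z-x|\leq a\},\qquad K(a)=\sup_{Z(a)}u.
\]
Fix $0\leq a<b\leq1/8$ and $(v,z)\in Z(a)$. Put $\eta=\frac{b-a}2\wedge(b-a)^{1/\alpha}$ and $\sigma=\tau_{B(z,\eta)}\wedge\eta^\alpha$. We claim that
\begin{equation}\label{eq:sub}
u(v,z)\leq\E_zu(v-\sigma,X_\sigma).
\end{equation}
We may assume that $v\geq0$ and $z\in D$. By the strong Markov property, the left side exceeds the right side by at most $\E_z[f(X_v);\sigma>v]$. If $s\geq1/4$, then $v\geq1/8\geq\sigma$. If $|x-o|\geq2$, then $f=0$ on $B(z,\eta)$. In both cases this term vanishes, which proves \eqref{eq:sub}.

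If $X_\sigma\in B(z,2\eta)$, then $(v-\sigma,X_\sigma)\in Z(b)$. By \eqref{eq:IW}, \eqref{eq:int}, Lemma \ref{lem:exit}(a) and {\bf E},
\[
\P_z\big(X_\sigma\notin B(z,2\eta)\big)\geq c\eta^{-\alpha}\E_z\sigma\geq c_0
\]
for a constant $c_0\in(0,1)$. For $w\in B(z,\eta)$ and $y\notin B(z,2\eta)$ we have $1+|w-y|\leq2|w-y|/\eta$, so $j(w,y)\leq C\eta^{-d_2-\alpha}q_1(x,y)$. Another application of \eqref{eq:IW} gives
\[
\E_z\big[u(v-\sigma,X_\sigma);\,X_\sigma\notin B(z,2\eta)\big]\leq C\eta^{-d_2-\alpha}T.
\]
Thus, with $p=(d_2+\alpha)(1\vee\alpha^{-1})$,
\[
K(a)\leq(1-c_0)K(b)+C(b-a)^{-p}\,T.
\]
Choose $\lambda\in(0,1)$ with $(1-c_0)\lambda^{-p}<1$ and iterate this inequality along $a_k=(1-\lambda^k)/8$. Since $K$ is bounded, we get $u(s,x)=K(0)\leq CT$.
\end{proof}

\begin{lemma}\label{lem:upper}
We have $u(s,x)\leq CG(1/2)\psi(x)$ for $s\in[1/2,1]$ and $x\in S$. Moreover,
\[
u(1,x)\leq CG(1/2)\,\psi(x)\,\E_x\tau_{U_x},\quad x\in D.
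\]
\end{lemma}
\begin{proof}
For $\eta>0$ and $s\in[0,1]$ let
\[
\Theta(s)=\sup\Big\{\frac{u(v,x)}{\psi(x)+\eta}\colon v\leq s,\ |x-o|\geq2\Big\}.
\]
This function is bounded and non-decreasing. Let $|x-o|\geq2$. We split the integral in Lemma \ref{lem:sup} according to whether $y\in B(o,2)$. For such $y$ we have $q_1(x,y)\approx\psi(x)\psi(y)$, and for the remaining $y$ we use \eqref{eq:int} and \eqref{eq:conv}. This gives
\[
u(s,x)\leq C\psi(x)G(s)+C\big(\psi(x)+\eta\big)\int_0^s\Theta(v)\ud v.
\]
Since $G$ is non-decreasing, Gronwall's lemma yields $\Theta(s)\leq CG(s)$, with $C$ independent of $\eta$. Letting $\eta\to0$, we get $u(s,x)\leq CG(s)\psi(x)$. If $|x-o|<2$ and $s\geq1/4$, then the same bound follows directly from Lemma \ref{lem:sup}, because $q_1(x,\cdot)\approx\psi$. Integrating this bound against $\psi\ud m$, we find that $G'\leq CG$ almost everywhere on $[1/4,1]$. Hence $G(1)\leq CG(1/2)$, and the first claim follows.

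Now let $x\in D$, $U=U_x$ and $\sigma=\tau_U\wedge\frac12$. By the strong Markov property and the first claim,
\[
u(1,x)=\E_xu(1-\sigma,X_\sigma)\leq CG(1/2)\,\E_x\big[\psi(X_\sigma);\,X_\sigma\in D\big].
\]
The event $\{X_\sigma\in B(x,1)\}$ contributes at most $C\psi(x)\P_x(X_\sigma\in D)$ to the last expectation. This is at most $C\psi(x)\E_x\tau_U$, by the second inequality in \eqref{eq:survup}. By \eqref{eq:IW} and \eqref{eq:conv}, the complementary event contributes at most
\[
C\,\E_x\tau_U\int_S q_1(x,y)\psi(y)\,m(\od y)\leq C\psi(x)\,\E_x\tau_U.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:lower}
There is a ball $B\subseteq D\cap B(o,1)$ of radius $r_0/2$ such that $u\geq cG(1/2)$ on $[1/2,1]\times B$. Moreover,
\[
u(1,x)\geq cG(1/2)\,\psi(x)\,\E_x\tau_{U_x},\quad x\in D.
\]
\end{lemma}
\begin{proof}
Take $B(a_1,\kappa)\subseteq D\cap B(o,1)$. By \eqref{eq:small}, there is $a_2\in B(a_1,\kappa/2)$ with $|a_1-a_2|\geq4r_0$. The balls $B(a_i,2r_0)$ are disjoint, so for one of the points $a\in\{a_1,a_2\}$ the set $A=B(a,2r_0)^c$ satisfies
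\[
\int_0^{1/2}\!\!\int_A u(v,y)\psi(y)\,m(\od y)\ud v\geq G(1/2)/2.
\]
Let $B=B(a,r_0/2)$ and $\tau=\tau_{B(a,r_0)}$. For $w\in B(a,r_0)\subseteq D\cap B(o,1)$ we have $j(w,y)\geq q_1(w,y)\geq c\psi(y)$. If $z\in B$ and $s\in[1/2,1]$, then by the strong Markov property, \eqref{eq:IW} and Lemma \ref{lem:exit}(c),
\begin{align*}
u(s,z)&\geq\E_z\big[u(s-\tau,X_\tau);\,X_\tau\in A\big]\\
&\geq c\int_0^s\P_z(\tau>v)\int_Au(s-v,y)\psi(y)\,m(\od y)\ud v\geq cG(1/2).
\end{align*}

Now let $x\in D$, $U=U_x$ and $A'=B\setminus B(x,2\eps)$. By \eqref{eq:small}, $m(A')\geq c$. Also $j(w,y)\geq q_1(w,y)\geq c\psi(x)$ for $w\in U$ and $y\in A'$. By the first claim and \eqref{eq:IW},
\[
u(1,x)\geq cG(1/2)\,\P_x\big(\tau_U\leq\tfrac12,\ X_{\tau_U}\in A'\big)\geq cG(1/2)\,\psi(x)\,\E_x\big[\tau_U\wedge\tfrac12\big].
\]
It remains to apply Lemma \ref{lem:exit}(a).
\end{proof}

\begin{proposition}\label{prop:fact}
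Let $D$ be $(\kappa,t^{1/\alpha})$-fat. Then \eqref{eq:fact} holds, and
\begin{equation}\label{eq:doubl}
\P_x(\tau_D>s)\approx\P_x(\tau_D>t),\qquad Q_s^D\approx Q_t^D,\qquad x\in D,\ t/2\leq s\leq t.
\end{equation}
If $o\in D$ and $f\geq0$ is bounded and vanishes outside $D\cap B(o,t^{1/\alpha})$, then
\begin{equation}\label{eq:acc}
t\,\P_o(\tau_D>t)\geq c\,\E_o\tau_{D\cap B(o,\eps t^{1/\alpha})},\qquad
t\,Q_t^D(f)\geq c\int_0^{t/2}\!\!\int_{B(o,t^{1/\alpha})}P_s^Df\ud m\ud s.
\end{equation}
\end{proposition}
\begin{proof}
By scaling, let $t=1$ and $V(o,1)=1$. Integrating the first claims of Lemmas \ref{lem:upper} and \ref{lem:lower} with respect to $m$, we get
\begin{equation}\label{eq:QG}
Q_s^D(f)\approx G(1/2),\quad s\in[1/2,1].
\end{equation}
The second claims of these lemmas and Lemma \ref{lem:surv} then give
\[
P_1^Df(x)\approx\P_x(\tau_D>1)\,q_1(x,o)\,Q_1^D(f)\approx\P_x(\tau_D>1)\int_D q_1(x,y)f(y)\,Q_1^D(\od y).
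\]
The outer expressions do not involve $o$ or the normalisation of $m$. Since $D$ is a countable disjoint union of sets, each contained in a unit ball centred in $D$, we obtain \eqref{eq:fact}. The remaining assertions follow from Lemma \ref{lem:surv} and \eqref{eq:QG}.
\end{proof}

The next lemma does not use {\bf J} or {\bf E}.

\begin{lemma}\label{lem:Q}
Assume statement {\rm(ii)} of Theorem \ref{thm:fact}. With constants depending also on those in {\rm(ii)}, for $x\in S$ and $R\geq t^{1/\alpha}$,
\[
Q_t(B(x,R))\leq CV(x,R),\qquad\int_{B(x,R)^c}j(x,y)\,Q_t(\od y)\leq CR^{-\alpha}.
\]
Moreover, $P_t(x,B(x,R)^c)\leq CtR^{-\alpha}$ for all $t,R>0$.
\end{lemma}
\begin{proof}
Since $P_t(z,S)=1$, (ii) gives $Q_t(B(z,t^{1/\alpha}))\leq CV(z,t^{1/\alpha})$. We sum this over a maximal $t^{1/\alpha}$-separated subset of $B(x,R)$ and use \eqref{eq:V} to get the first bound. The second follows by summing over dyadic annuli. The third is trivial for $R<t^{1/\alpha}$. For other $R$ it follows from the second, because $q_t\leq tj$.
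\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fact}]
Proposition \ref{prop:fact} shows that (i) implies (iii), and (ii) is the case $D=S$ of (iii). Assume (ii). If $\tau=\tau_{B(x,2r)}\leq t$, then $|X_t-x|\geq r$ or $|X_t-X_\tau|\geq r$. By the strong Markov property and Lemma \ref{lem:Q}, $\P_x(\tau\leq t)\leq Ctr^{-\alpha}$. This implies {\bf E}.

To prove {\bf J}, we first note that for $g\in C_c(S)$,
\begin{equation}\label{eq:vague}
Q_t(g)=\int_S P_tg\ud m\to m(g)\quad\text{as } t\to0.
\end{equation}
Indeed, $P_tg\to g$ pointwise and boundedly. If $g$ is supported in $B(o,R)$ with $R\geq1$, then by (ii) and Lemma \ref{lem:Q}, for $t\leq1$ the function $|P_tg|$ is bounded outside $B(o,2R)$ by a fixed multiple of $j(o,\cdot)$. So dominated convergence applies.

Let $|x_0-y_0|\geq4\eta$, and let $f,g\geq0$ be continuous with supports in $B(x_0,\eta)$ and $B(y_0,\eta)$, respectively. By (ii) and \eqref{eq:vague}, for all small $t$,
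\begin{equation}\label{eq:onestep}
f(z)P_tg(z)\approx t\,f(z)\int_S g(y)\,j(z,y)\,m(\od y),\quad z\in S.
\end{equation}
Fix $0\leq a<b$, let $t=(b-a)/n$ and put
\[
N_n=\sum_{k=0}^{n-1}f(X_{a+kt})\,g(X_{a+(k+1)t}).
\]
The supports of $f$ and $g$ are separated and the paths are c\`adl\`ag, so $N_n\to\sum_{a<s\leq b}f(X_{s-})g(X_s)$. By \eqref{eq:onestep} and the Markov property, the conditional expectation of each summand given the past is $O(1/n)$. Hence $(N_n)$ is bounded in $L^2$. We may therefore pass to the limit, and for every event $H\in\mathcal F_a$ we get
\[
\E_x\Big[\ind_H\sum_{a<s\leq b}f(X_{s-})g(X_s)\Big]\approx\E_x\Big[\ind_H\int_a^b\!\!\int_S f(X_s)g(y)\,j(X_s,y)\,m(\od y)\ud s\Big].
\]
The constants do not depend on $f,g,a,b,H$. The sets $H\times(a,b]$ generate the predictable $\sigma$-field on $(0,\infty)$, and countably many products of balls as above cover $S\times S$ off the diagonal. The monotone class theorem now yields {\bf J}.
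\end{proof}

\begin{remark}
The proof of \eqref{eq:fact} at time $t$ uses {\bf E} only for radii $r\leq t^{1/\alpha}$. Thus, if {\bf E} is known only for $r\leq R$, then \eqref{eq:fact} still holds for $t\leq R^\alpha$.
\end{remark}

\section{Processes in unbounded $\kappa$-fat sets}\label{sec:large}
In this section {\bf J} and {\bf E} are in force, and $D$ is $(\kappa,r)$-fat for all $r>0$. We write $h_t(x)=\P_x(\tau_D>t)$, which is positive on $D$ by Lemma \ref{lem:surv}. By \eqref{eq:doubl}, all the measures $Q_t^D$ have the same null sets. We call $f\geq0$ \emph{admissible} if it is bounded, has bounded support and satisfies $Q_1^D(f)>0$. If $Q_1^D(f)=0$, then $P_t^Df=0$ for all $t>0$, by \eqref{eq:fact}.

For $o\in D$ and $B_t=D\cap B(o,t^{1/\alpha})$ we have
\begin{equation}\label{eq:key}
\sup_{B_t}h_t\approx1,\qquad\int_{B_t}h_t\ud Q_t^D\approx Q_t^D(B_t)\approx V(o,t^{1/\alpha}).
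\end{equation}
The upper bound for $Q_t^D(B_t)$ comes from Lemma \ref{lem:Q}. For the lower bounds, take $B(a,\kappa t^{1/\alpha})\subseteq B_t$. The integral in \eqref{eq:key} equals $\int_D\P_z(X_t\in B_t,\tau_D>2t)\,m(\od z)$, and Lemma \ref{lem:exit}(c) applies to every $z\in B(a,\kappa t^{1/\alpha}/2)$.

\subsection{Martin kernel and invariant measure}
Both objects are obtained from the following contraction estimate.

\begin{lemma}\label{lem:osc}
There is $\delta>0$ such that the following holds for all $o\in D$ and $r>0$.
\begin{enumerate}[label={\rm(\alph*)}]
\item For $x,x'\in D\cap B(o,r)$ there is $\Lambda(x,x')\in(0,\infty)$ such that
\[
P_t^D(x,\cdot)=e^{O((rt^{-1/\alpha})^\delta)}\,\Lambda(x,x')\,P_t^D(x',\cdot),\quad t\geq r^\alpha.
\]
\item For admissible $f,f'$ vanishing outside $D\cap B(o,r)$ there is $\Lambda(f,f')\in(0,\infty)$ such that
\[
P_t^Df=e^{O((rt^{-1/\alpha})^\delta)}\,\Lambda(f,f')\,P_t^Df',\quad t\geq r^\alpha.
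\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Suppose that for some $t\geq r^\alpha$,
\begin{equation}\label{eq:ab}
aP_t^D(x',\cdot)\leq P_t^D(x,\cdot)\leq bP_t^D(x',\cdot).
\end{equation}
By the semigroup property, \eqref{eq:ab} then holds at all later times. We show that at time $2t$ it improves by a fixed proportion. Consider the non-negative measures
\[
\nu_1=P_t^D(x,\cdot)-aP_t^D(x',\cdot),\qquad\nu_2=bP_t^D(x',\cdot)-P_t^D(x,\cdot).
\]
By \eqref{eq:fact} and \eqref{eq:doubl}, for $z\in B_t$ the measures $P_t^D(z,\od y)/h_t(z)$ and $P_{2t}^D(x',\od y)/h_t(x')$ are both comparable to $q_t(o,y)\,Q_t^D(\od y)$. Therefore
\[
\nu_iP_t^D\geq\eta_i\,P_{2t}^D(x',\cdot),\qquad\text{where}\qquad\eta_i=\frac{c}{h_t(x')}\int_{B_t}h_t\ud\nu_i.
\]
So \eqref{eq:ab} holds at time $2t$ with $a+\eta_1$ and $b-\eta_2$ in place of $a$ and $b$. By \eqref{eq:fact} and \eqref{eq:key},
\[
\eta_1+\eta_2=\frac{c(b-a)}{h_t(x')}\int_{B_t}h_t(y)\,P_t^D(x',\od y)\geq\frac{c(b-a)}{V(o,t^{1/\alpha})}\int_{B_t}h_t\ud Q_t^D\geq c_1(b-a),
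\]
for a constant $c_1\in(0,1)$.

By \eqref{eq:fact}, \eqref{eq:ab} holds at $t=r^\alpha$ with some $0<a_0\leq b_0\leq Ca_0$. We thus obtain nested intervals $[a_k,b_k]$ such that \eqref{eq:ab} holds with $a_k,b_k$ for $t\geq2^kr^\alpha$, and
\[
b_k/a_k\leq1+(b_k-a_k)/a_0\leq1+C(1-c_1)^k.
\]
We let $\Lambda(x,x')$ be their common point and choose $\delta$ so that $2^{-\delta/\alpha}\geq1-c_1$.

(b) Suppose that $aP_t^Df'\leq P_t^Df\leq bP_t^Df'$ for some $t\geq r^\alpha$, and let $w_1=P_t^Df-aP_t^Df'$ and $w_2=bP_t^Df'-P_t^Df$. By \eqref{eq:fact} and \eqref{eq:doubl},
\[
P_t^Dw_i(x)\geq c\,h_t(x)q_t(x,o)\int_{B_t}w_i\ud Q_t^D,\qquad P_{2t}^Df'(x)\leq C\,h_t(x)q_t(x,o)\,Q_t^D(f').
\]
Hence $P_t^Dw_i\geq\eta_iP_{2t}^Df'$ with $\eta_i=c\int_{B_t}w_i\ud Q_t^D\big/Q_t^D(f')$. On $B_t$ we have
\[
w_1+w_2=(b-a)P_t^Df'\approx(b-a)\,h_t\,Q_t^D(f')/V(o,t^{1/\alpha}),
\]
so \eqref{eq:key} gives $\eta_1+\eta_2\geq c(b-a)$. The initial bound at $t=r^\alpha$ again comes from \eqref{eq:fact}, and we conclude as in (a).
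\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:martin}]
Fix $o\in D$ and $f_0=\ind_{D\cap B(o,1)}$, which is admissible by \eqref{eq:key}. By Lemma \ref{lem:osc}, the limits
\begin{equation}\label{eq:MW}
M(x)=\lim_{t\to\infty}\frac{h_t(x)}{h_t(o)},\qquad W(f)=\lim_{t\to\infty}\frac{Q_t^D(f)}{Q_t^D(f_0)}
\end{equation}
exist for $x\in D$ and for bounded $f\geq0$ with bounded support. Whatever ball is used in that lemma, we have $\Lambda(x,x')=M(x)/M(x')$ and $\Lambda(f,f')=W(f)/W(f')$. In particular, for $t\geq1$,
\begin{equation}\label{eq:dom}
h_t/h_t(o)\approx M\quad\text{and}\quad Q_t^D/Q_t^D(f_0)\approx W\qquad\text{on }B_t.
\end{equation}
It follows that $M$ is positive and bounded on bounded sets, and that the additive functional $W$ is a measure, finite on bounded sets. By Lemma \ref{lem:osc}(b), the density of $Q_t^D/Q_t^D(f_0)$ with respect to $W$ tends to $1$ uniformly on bounded sets.

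\emph{Uniqueness.} If $M'$ is an invariant function, we integrate it against both sides of Lemma \ref{lem:osc}(a) and let $t\to\infty$. This gives $M'(x)=\Lambda(x,x')M'(x')$, so $M'$ is a multiple of $M$. In the same way, Lemma \ref{lem:osc}(b) shows that an invariant measure $W'$, finite on bounded sets, satisfies $W'(f)=\Lambda(f,f_0)W'(f_0)$ for admissible $f$. If $Q_1^D(f)=0$, then $W'(f)=W'(P_1^Df)=0$. So $W'$ is a multiple of $W$.

\emph{Invariance.} Let $\varphi(t)$ be either $h_t(o)$ or $Q_t^D(f_0)$. By \eqref{eq:acc} and monotone convergence,
\[
\liminf_{t\to\infty}t\varphi(t)\geq c\int_0^\infty\varphi(s)\ud s.
\]
The right side is positive. So $\varphi$ is not integrable, and the same inequality yields
\begin{equation}\label{eq:infty}
t\,h_t(o)\to\infty,\qquad t\,Q_t^D(f_0)\to\infty.
\end{equation}
Fix $s>0$, $x\in D$ and an admissible $f$. In this paragraph the constants in $O(\cdot)$ may depend on $s,x,f$. By Lemma \ref{lem:Q}, $P_s^D(x,B_t^c)=O(1/t)$. By Theorem \ref{thm:fact}(ii), $P_s^Df(y)=O(j(o,y))$ for $y$ far from $o$, so Lemma \ref{lem:Q} also gives $\int_{B_t^c}P_s^Df\ud Q_t^D=O(1/t)$. Together with \eqref{eq:infty}, this shows that as $t\to\infty$,
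\[
\frac{h_{t+s}(x)}{h_t(o)}=\int_{B_t}\frac{h_t(z)}{h_t(o)}\,P_s^D(x,\od z)+o(1),\qquad
\frac{Q_{t+s}^D(f)}{Q_t^D(f_0)}=\int_{B_t}P_s^Df\,\frac{\od Q_t^D}{Q_t^D(f_0)}+o(1).
\]
The left sides are bounded, by \eqref{eq:doubl} and \eqref{eq:MW}. By Fatou's lemma, $P_s^DM(x)$ and $W(P_s^Df)$ are finite. Now \eqref{eq:dom} allows us to use dominated convergence, and we get
\[
\lim_{t\to\infty}\frac{h_{t+s}(x)}{h_t(x)}=\frac{P_s^DM(x)}{M(x)},\qquad
\lim_{t\to\infty}\frac{Q_{t+s}^D(f)}{Q_t^D(f)}=\frac{W(P_s^Df)}{W(f)}.
\]
Both limits equal $1$. Otherwise $h_{2ns}(x)/h_{ns}(x)$ or $Q_{2ns}^D(f)/Q_{ns}^D(f)$ would tend to $0$ or $\infty$ as $n\to\infty$, contrary to \eqref{eq:doubl}. If $Q_1^D(f)=0$, then $W(P_s^Df)=0=W(f)$. Thus $M_D=M$ and $W_D=W$ are invariant.

\emph{The kernel.} By \eqref{eq:key}, $\ind_{D\cap B(y,r)}$ is admissible for all $y\in D$ and $r>0$. By Lemma \ref{lem:osc}(b) with centre $y$, the limit
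\[
\rho_t(x,y)=\lim_{r\to0}\frac{P_t^D(x,B(y,r))}{M(x)\,W(B(y,r))}\in(0,\infty)
\]
exists, and for all bounded $f\geq0$ vanishing outside $D\cap B(y,r)$, where $r\leq t^{1/\alpha}$,
\[
P_t^Df(x)=e^{O((rt^{-1/\alpha})^\delta)}\,M(x)\,\rho_t(x,y)\,W(f).
\]
Taking for $f$ the indicators of small balls centred at $y'\in D\cap B(y,r)$, we get \eqref{eq:holder} for $x'=x$. Splitting $D$ into sets of small diameter, we see that $M(x)\rho_t(x,\cdot)$ is a density of $P_t^D(x,\cdot)$ with respect to $W$. Lemma \ref{lem:osc}(a) gives \eqref{eq:holder} for $y'=y$, and the general case follows.

Finally, we apply Lemma \ref{lem:osc} with $r=t^{1/\alpha}$ and use \eqref{eq:key}. Part (a) gives $h_t(z)\approx h_t(x)M(z)/M(x)$ for $z\in D\cap B(x,t^{1/\alpha})$, and we take the supremum over $z$. In part (b) we take $f'=\ind_{D\cap B(y,t^{1/\alpha})}$ and integrate with respect to $m$. The results are
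\[
h_t(x)\approx\frac{M(x)}{\sup_{D\cap B(x,t^{1/\alpha})}M},\qquad
Q_t^D\approx\frac{V(y,t^{1/\alpha})}{W(B(y,t^{1/\alpha}))}\,W\quad\text{on }B(y,t^{1/\alpha}).
\]
Inserting these into \eqref{eq:fact} proves \eqref{eq:rho}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:HK}]
If {\bf J} and {\bf E} hold and $W\approx m$ is invariant, then $Q_t=mP_t\approx WP_t=W\approx m$, and we apply Theorem \ref{thm:fact}. Conversely, the assumed estimate and \eqref{eq:int} give $Q_t\approx m$. So statement (ii) of Theorem \ref{thm:fact} holds, and with it {\bf J} and {\bf E}. By \eqref{eq:MW}, the invariant measure $W_S$ is comparable to $m$.
\end{proof}

\begin{remark}
Let $U\subseteq D$ be open and bounded, and let $x\in U$. By invariance and the strong Markov property,
\[
M_D(x)=\E_x[M_D(X_t);\,t<\tau_U]+\E_x[M_D(X_{\tau_U});\,\tau_U\leq t].
\]
Letting $t\to\infty$, we get $M_D(x)=\E_xM_D(X_{\tau_U})$. So $M_D$ plays the role of the Martin kernel with pole at infinity. In the setting of \cite{L}, uniqueness shows that it is the Martin kernel $M_\Gamma$ defined there, and that $W_\Gamma(\od y)=\widehat M_\Gamma(y)\ud y$.
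\end{remark}

We turn to examples on $\Rd$ with the Lebesgue measure and $\alpha\in(0,2)$.

\begin{example}\label{ex:L}
Let $L$ be given by \eqref{eq:L}, where $k$ is Borel and lies between two positive constants. We take $\chi=0$ if $\alpha<1$, $\chi=\ind_{B(0,1)}$ if $\alpha=1$, and $\chi=1$ if $\alpha>1$. For $\alpha=1$ we may add a drift $b\cdot\nabla$ to $L$, and we assume that
\[
\sup_{x\in\Rd,\ r>0}\Big|b(x)+\int_\Rd z\big(\ind_{|z|<r}-\ind_{|z|<1}\big)\frac{k(x,z)}{|z|^{d+1}}\ud z\Big|<\infty.
\]
Let $\bfX$ be any strong Markov solution of the martingale problem for $(L,C_c^\infty(\Rd))$. Condition {\bf J} follows from the L\'evy system formula; see \cite[Proposition 2.3]{BL}. To check {\bf E}, take $g\in C_c^\infty(B(0,1))$ with $g(0)=1$ and let $u=g((\cdot-x)/r)$. By Taylor's formula, $|Lu|\leq Cr^{-\alpha}$, so Dynkin's formula gives $1\leq Cr^{-\alpha}\E_x\tau_{B(x,r)}$. Thus Theorems \ref{thm:fact} and \ref{thm:martin} apply, with constants that do not depend on any regularity of $k$ or $b$.

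We do not study existence or uniqueness of solutions. By K\"uhn \cite{K}, a conservative strong Markov solution exists whenever the symbol of $L$ is continuous in $x$ and bounded by $C|\xi|^\alpha$. This is the case if $b$ and each $k(\cdot,z)$ are continuous.
\end{example}

\begin{example}
Let $L=-(-\Delta)^{1/2}+b\cdot\nabla$, where $b$ is smooth, bounded together with its derivatives, and divergence-free. The associated stochastic flow preserves the Lebesgue measure. By Corollary \ref{cor:HK}, the heat kernel is comparable to the Cauchy kernel for all $t>0$, with constants depending only on $d$ and $\|b\|_\infty$. Upper bounds for such operators were studied by Maekawa and Miura \cite{MM}.
\end{example}

\begin{example}\label{ex:sing}
We show that $W_\Rd$ can be singular even if $k$ is uniformly close to $1$; compare \cite{JX}. Let $\eta\in(0,1)$, $r_n=4^{-n^2}$, $\xi_n=(r_nr_{n+1})^{-1/2}$ and $e_n(x)=\cos(\xi_nx_1)$ for $n\geq1$. Put
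\[
k(x,z)=1+\eta e_n(x)\quad\text{if } r_{n+1}<|z|\leq r_n,\qquad k(x,z)=1\quad\text{if } |z|>r_1.
\]
Let $\bfX$ be a strong Markov solution, which exists by Example \ref{ex:L}. The function $k$ is even in $z$, and $\xi_nr_n\to\infty$, $\xi_nr_{n+1}\to0$. Hence, uniformly in $x$,
\[
\xi_n^{-\alpha}Le_n(x)=-e_n(x)\int_\Rd(1-\cos z_1)\frac{k(x,z/\xi_n)}{|z|^{d+\alpha}}\ud z=-cF_n(x)+o(1),
\]
where $F_n=e_n(1+\eta e_n)$. For $g\in C_c^\infty(\Rd)$ we have
\[
|L(ge_n)-gLe_n|\leq C_g+C_g\int_\Rd(1\wedge|z|)(1\wedge\xi_n|z|)|z|^{-d-\alpha}\ud z=o(\xi_n^\alpha).
\]
Let $\nu=\int_0^1P_t(0,\cdot)\ud t$. Dynkin's formula for $\xi_n^{-\alpha}ge_n$ gives $\int gF_n\ud\nu\to0$. By density, this holds for all $g\in L^1(\nu)$. Take for $g$ the indicator of a set which carries the absolutely continuous part $\nu_a$ of $\nu$ and is null for the singular part. By the Riemann--Lebesgue lemma, the limit is then $\frac\eta2\nu_a(\Rd)$, so $\nu_a=0$. By Theorem \ref{thm:martin}, the measures $\nu$, $W_\Rd$ and $P_t(x,\cdot)$ for all $t>0$ and $x\in\Rd$ are mutually equivalent. Hence all of them are singular.
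\end{example}

\subsection{Yaglom limit for self-similar processes}
A $\kappa$-fat cone is $(\kappa,r)$-fat for all $r>0$, so Theorem \ref{thm:martin} applies to it.

\begin{proof}[Proof of Theorem \ref{thm:Y}]
By self-similarity, $x\mapsto M_\Gamma(rx)$ is invariant for every $r>0$. By uniqueness, it equals $c(r)M_\Gamma(x)$. The function $c(r)$ is Borel and multiplicative, so $c(r)=r^\beta$ for some $\beta$. We have $\beta\geq0$ because $M_\Gamma$ is bounded on bounded sets.

By \eqref{eq:holder}, the limit $\varphi(y)=\lim_{\Gamma\ni x\to0}\rho_1(x,y)$ exists, and
\[
\rho_1(x,y)=e^{O(|x|^\delta)}\varphi(y),\quad x,y\in\Gamma,\ |x|<1.
\]
Since $\int\rho_1(x,y)\,W_\Gamma(\od y)=h_1(x)/M_\Gamma(x)$, the number $C_1=W_\Gamma(\varphi)$ is positive and finite. Let $\mu(\od y)=C_1^{-1}\varphi(y)\,W_\Gamma(\od y)$. By self-similarity, the left side of \eqref{eq:Y} equals
\[
P_1^\Gamma(t^{-1/\alpha}x,A)=t^{-\beta/\alpha}M_\Gamma(x)\int_A\rho_1(t^{-1/\alpha}x,y)\,W_\Gamma(\od y),
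\]
and \eqref{eq:Y} follows. Taking $A=\Gamma$ and using \eqref{eq:infty}, we see that $\beta<\alpha$.

Next, $t^{\beta/\alpha}h_t(x)\leq C|x|^\beta$ for all $x\in\Gamma$ and $t>0$, where $C$ may depend on $\bfX$ and $\Gamma$. This follows from \eqref{eq:Y} if $|x|<t^{1/\alpha}$, and it is trivial otherwise. If $\int|x|^\beta\gamma(\od x)<\infty$, then by \eqref{eq:Y} and dominated convergence,
\[
t^{\beta/\alpha}\,\P_\gamma\big(t^{-1/\alpha}X_t\in\cdot\,,\ \tau_\Gamma>t\big)\to C_1\gamma(M_\Gamma)\,\mu
\]
in total variation. Dividing by the total mass completes the proof.
\end{proof}

\end{document}
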